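\documentclass[10pt]{amsart}
\usepackage{amssymb}

\renewcommand{\k}{\mathbb K}
\newcommand{\tsr}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Quadratic twisted tensor products of polynomial rings]{A short proof, with a correction, of the classification of certain graded twisted tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Twisted tensor products, Koszul algebras, Artin-Schelter regular algebras, point modules}
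\subjclass[2020]{16S37, 16S38}

\begin{abstract}
Conner and Goetz classified the quadratic twisted tensor products of $\k[x]$ with $\k[z]$ and of $\k[x,y]$ with $\k[z]$, and decided which are Koszul and which are Artin-Schelter regular. We give a short proof, valid in every characteristic, that rests on one point module and one cubic tensor. The proof shows that their list of three-generator algebras omits a two-parameter family. We add this family and settle both homological questions for it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be an algebraically closed field of any characteristic. An algebra that factors as the tensor product of two of its subalgebras is a \emph{twisted tensor product} in the sense of \v{C}ap, Schichl and Van\v{z}ura \cite{Cap}. Conner and Goetz studied the graded case in \cite{CG1}. In \cite{CG} they took up the following problem, and deduced that a quadratic twisted tensor product of Koszul algebras need not be Koszul.

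\begin{problem}
Find all quadratic twisted tensor products of $\k[x]$ and $\k[z]$, and of $\k[x,y]$ and $\k[z]$. Which of the latter are Koszul, and which are Artin-Schelter regular?
\end{problem}

Their answer consists of four theorems, \cite[Theorems 1.3--1.6]{CG}, and this paper gives a short proof of the whole answer. One of the four, \cite[Theorem 1.4]{CG}, is false as stated because it omits a family of algebras. We prove a corrected version of that theorem, and we prove the other three in full.

Section 3 treats two generators. Put
$$C(a,b,c)=\k\la x,z\ra/\la zx-ax^2-bxz-cz^2\ra,$$
and define $e_n=e_n(a,b)$ and $f_n=f_n(a,b)$ by
$$e_0=f_0=1,\qquad e_n=be_{n-1}+f_{n-1},\qquad f_n=f_{n-1}-ae_{n-1}.$$

\begin{thm}\label{main2}
Up to isomorphism, every quadratic twisted tensor product of $\k[x]$ and $\k[z]$ has the form $C(a,b,0)$ or $C(a,b,1)$. Each $C(a,b,0)$ is a twisted tensor product, and $C(a,b,1)$ is one if and only if $f_n(a,b)\ne0$ for all $n\ge 0$.
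\end{thm}

Section 4 treats three generators. In the notation of \cite{CG}, a quadratic twisted tensor product of $\k[x,y]$ and $\k[z]$ is defined by $xy=yx$ and
\begin{equation}\label{tau}\tag{$\dagger$}
\begin{aligned}
zx &= ax^2+bxy+cy^2+dxz+eyz+fz^2,\\
zy &= Ax^2+Bxy+Cy^2+Dxz+Eyz+Fz^2.
\end{aligned}
\end{equation}

\begin{thm}\label{main3}
Up to isomorphism, a quadratic twisted tensor product of $\k[x,y]$ and $\k[z]$ has $F=0$ and is of exactly one of the following types:
\begin{enumerate}
\item {\rm (Ore type)} $f=D=0$ and $e,A\in\{0,1\}$;
\item {\rm (Reducible type)} $f=1$, $A=D=0$ and $e\in\{0,1\}$;
\item {\rm (Elliptic type)} $f=A=1$, $D=e=0$ and $d=-1$;
\item {\rm (Exceptional type)} $f=D=1$, and for some $\kappa\in\k$ the relations are
$$xy=yx,\qquad uy=\ell u,\qquad u^2=\kappa\ell u,\qquad\text{where } u=z-x,\ \ \ell=x+Ey.$$
\end{enumerate}
\end{thm}

Propositions \ref{ore}, \ref{reducible} and \ref{elliptic} say exactly which parameters occur in the first three types. In the fourth, all $\kappa$ and $E$ occur (Proposition \ref{exceptional}). The fourth type is the one missing from \cite{CG}, where it is asserted that $D=F=0$ can always be arranged. Example \ref{counter} refutes that assertion independently of the rest of the paper.

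Sections 5 and 6 contain the homological results. For an algebra of elliptic type, put $h=c-(a-1)(C+a-1)$.

\begin{thm}\label{mainK}
Algebras of Ore type and of reducible type are Koszul. An algebra of elliptic type is Koszul if and only if $h\neq0$, and one of exceptional type is Koszul if and only if $\kappa\ne0$. Equivalently, a quadratic twisted tensor product of $\k[x,y]$ and $\k[z]$ is Koszul if and only if no nonzero element of degree $1$ has square zero.
\end{thm}

\begin{thm}\label{mainAS}
Let $T$ be a quadratic twisted tensor product of $\k[x,y]$ and $\k[z]$.
\begin{enumerate}
\item In Ore type, $T=\k[x,y][z;\sigma,\delta]$, and $T$ is AS-regular if and only if $\sigma$ is invertible.
\item In reducible type, $T$ is AS-regular if and only if $E(a+d)\ne0$.
\item In elliptic type, $T$ is AS-regular if and only if $h\ne0$.
\item In exceptional type, $T$ is never AS-regular.
\end{enumerate}
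\end{thm}

The proofs in \cite{CG} use Gr\"obner bases, a filtration criterion for the Koszul property, explicit resolutions, and the theorems that regular algebras of dimension three are noetherian domains. We use two elementary devices instead. The first is the right module $T/(xT+yT)$. Its structure constants obey a recurrence that separates the types and shows when the monomials $x^iy^jz^k$ span $T$. The second is a cubic tensor $\omega$, written down in one line for each type. A single induction on degree uses $\omega$ to prove both that the monomials are independent and that $T$ is Koszul. The left and right ranks of $\omega$ then decide regularity.

Several ingredients come from earlier work. The polynomials $f_n$, the first three types, the scalar $h$ and the generator $z-x+(a-1)y$ are due to Conner and Goetz. For two generators, our recurrence and the necessity argument based on it appear in the work of Bances and Valqui \cite[Section 2]{BV}, who use infinite matrices. The tensor $\omega$ goes back to Artin and Schelter \cite{AS}. Point modules, and inductions on degree along the associated complex, are found in \cite{ATV}. Deducing the Koszul property from a known Hilbert series and the injectivity of the last differential is a standard step, used in both \cite{CG} and \cite{IS}. Iyudu and Shkarin \cite{IS} classify all quadratic algebras with Hilbert series $(1-t)^{-3}$, in characteristic other than $2$ and $3$, according to the ranks of $\omega$. The algebra underlying Example \ref{counter} is their R36. We do not use their classification.

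\section{Preliminaries}

All algebras are connected, graded and generated in degree $1$. We write $H_T$ for the Hilbert series of $T$, and we omit the symbol $\tsr$ inside free algebras.

\subsection{Twisted tensor products}

Let $R$ be $\k[x]$ or $\k[x,y]$, and let $T$ be an algebra generated by a homomorphic image of $R$ and an element $z$ of degree $1$. Then $T$ is a \emph{twisted tensor product} of $R$ and $\k[z]$ if $1,z,z^2,\dots$ is a basis of $T$ as a left $R$-module. An \emph{isomorphism} of twisted tensor products is a graded algebra isomorphism that preserves $R$ and $\k[z]$. It amounts to changing the basis of $R_1$ and rescaling $z$.

In a twisted tensor product, each element of $zR_1$ has a unique expansion in $R_2+R_1z+\k z^2$. These expansions and the relations of $R$ span all relations of degree $2$. So a quadratic twisted tensor product is an algebra $C(a,b,c)$, or is defined by $xy=yx$ and \eqref{tau}.

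Let $M$ be the right $T$-module $T/R_1T$, and let $\zeta_n\in M$ be the class of $z^n$. Thus $\zeta_nz=\zeta_{n+1}$ and $\zeta_0R_1=0$.

\begin{lemma}\label{nak}
If $T$ is a twisted tensor product, then $\zeta_n$ is a basis of $M_n$ for all $n$. For any $T$, if $\zeta_nR_1\subseteq\k\zeta_{n+1}$ for all $n$, then $T=\sum_n Rz^n$.
\end{lemma}

\begin{proof}
The first claim holds because $R_1T=\bigoplus_n R_+z^n$. In the second, the $\zeta_n$ span a submodule that contains the generator $\zeta_0$. Hence $T_n=\k z^n+R_1T_{n-1}$, and the claim follows by induction on $n$.
\end{proof}

\subsection{Koszul algebras}\label{prelimK}

Let $T=\k\la U\ra/\la W\ra$ with $W\subseteq U^2$. The sequence
\begin{equation}\label{pres}
W\tsr T\to U\tsr T\to T\to\k\to0
\end{equation}
is always exact. Put $W^{(0)}=\k$, $W^{(1)}=U$ and $W^{(n)}=\bigcap_i U^iWU^{n-2-i}$ for $n\ge2$. The algebra $T$ is \emph{Koszul} if $\k$ has a free resolution whose $n$-th term is generated in degree $n$. We use two textbook facts \cite[Chapter 1, Section 3 and Chapter 2, Section 3]{PP}.

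\begin{itemize}
\item[(K1)] The degree-$n$ component of $\Tor_n^T(\k,\k)$ is isomorphic to $W^{(n)}$.
\item[(K2)] The Koszul property is the same for left and right modules. If $T$ is Koszul, then the Koszul complexes $W^{(\bullet)}\tsr T$ and $T\tsr W^{(\bullet)}$ both resolve $\k$, and so $\sum_n(-t)^n\dim W^{(n)}=1/H_T(t)$.
\end{itemize}

Suppose that $\dim U=3$, that $r_0,r_1,r_2$ is a basis of $W$, and that $0\ne\omega\in W^{(3)}=UW\cap WU$. Write
$$\omega=\sum u_ir_i=\sum r_iv_i,\qquad \LL(\omega)=\Span\{u_i\},\qquad \RR(\omega)=\Span\{v_i\},$$
where $u_i,v_i\in U$. The subspaces $\LL(\omega)$ and $\RR(\omega)$ do not depend on the basis of $W$. The tensor $\omega$ extends \eqref{pres} and its mirror image to complexes
\begin{align}
0\to T(-3)&\to W\tsr T\to U\tsr T\to T\to\k\to0, & s&\mapsto\textstyle\sum r_i\tsr v_is,\label{right}\\
0\to T(-3)&\to T\tsr W\to T\tsr U\to T\to\k\to0, & s&\mapsto\textstyle\sum su_i\tsr r_i,\label{left}
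\end{align}
where the formulas give the first maps. If either complex is exact, then $T$ is Koszul.

\section{Quadratic twisted tensor products of $\k[x]$ and $\k[z]$}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $T=C(a,b,c)$. After rescaling $z$ we may assume $c\in\{0,1\}$. By \eqref{pres},
$$\dim T_n-\dim T_{n-1}\ge \dim T_{n-1}-\dim T_{n-2},$$
so $\dim T_n\ge n+1$. Therefore $T$ is a twisted tensor product as soon as the monomials $x^iz^j$ span it.

Suppose that $\zeta_nx=t_n\zeta_{n+1}$ for a scalar $t_n$. This holds for $n=0$ with $t_0=0$. Applying the defining relation to $\zeta_n$ gives
\begin{equation}\label{rec}
(1-at_n)\,\zeta_{n+1}x=(c+bt_n)\,\zeta_{n+2}.
\end{equation}
If $c=0$, induction shows that $\zeta_nx=0$ for all $n$, and Lemma \ref{nak} applies.

Let $c=1$. If $f_0,\dots,f_{n-1}$ are nonzero, then induction with \eqref{rec} gives $t_j=e_{j-1}/f_{j-1}$ for $1\le j\le n$, and
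$$f_n\,\zeta_{n+1}x=e_n\,\zeta_{n+2}.$$
So Lemma \ref{nak} applies when no $f_n$ vanishes.

Conversely, suppose that $T$ is a twisted tensor product and that $n$ is minimal with $f_n=0$. Since $\zeta_{n+2}\ne0$, we get $e_n=0$. Now $ae_{n-1}=f_{n-1}\ne0$ and $(a+b)e_{n-1}=e_n-f_n=0$, so $b=-a$. It follows that $e_j=f_j=(1-a)^j$ for all $j$, and so $a=1$. The defining relation is then $(z-x)^2=0$. This gives $\dim T_3=5$ instead of $4$, a contradiction.
\end{proof}

\section{Quadratic twisted tensor products of $\k[x,y]$ and $\k[z]$}

From now on $R=\k[x,y]$, $U=\Span\{x,y,z\}$, and $T=\k\la U\ra/\la W\ra$ is defined by $r_0=xy-yx$ and \eqref{tau}. Elements of $R_2$ are lifted to the free algebra as combinations of $x^2$, $yx$ and $y^2$. By \emph{the monomials} we mean the $x^iy^jz^k$. We may write \eqref{tau} as
$$zv=\delta(v)+\sigma(v)z+\phi(v)z^2\qquad(v\in R_1),$$
with linear maps $\delta\colon R_1\to R_2$, $\sigma\colon R_1\to R_1$ and $\phi\colon R_1\to\k$. If $D=F=0$, then $\ker\phi$ is stable under $\sigma$, and this property is preserved by isomorphisms. It can fail, as the next example shows.

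\begin{example}\label{counter}
Make the polynomial ring $N=\k[x,y,x']$ into an $R$-bimodule as follows. On the left, $R$ acts by multiplication. On the right, $x$ acts as $x'$ and $y$ acts as $x$. Let $u$ be the element $1\in N$, placed in degree $1$, and let $T=R\oplus N$ with $N^2=0$. Then
$$xy=yx,\qquad uy=xu,\qquad u^2=0.$$
These relations imply $uy^ix^ju=x^iu^2y^j=0$. Hence the algebra they define is spanned by the elements $x^iy^j$ and $x^iy^jux^k$, which form a basis of $T$. So $T$ is quadratic.

Put $z=x+u$. For $n\ge1$, the component of $z^n$ in $N$ is $\sum_{i+j=n-1}x^i(x')^j$, which is monic of degree $n-1$ in $x'$. Thus $1,z,z^2,\dots$ is a left $R$-basis, and $T$ is a twisted tensor product. Its relations read
$$zx=x^2-xz+z^2,\qquad zy=-x^2+xy+xz.$$
Here $\ker\phi=\k y$ and $\sigma(y)=x$, so no isomorphic twisted tensor product has $D=F=0$.
\end{example}

The gap in \cite{CG} lies in the proof of Lemma 4.1. There $\sigma$ is put in Jordan form after $(f,F)$ has been normalized, but this change of basis can alter $(f,F)$.

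The following criterion yields the existence and the Koszul property in all four cases.

\begin{prop}\label{criterion}
Suppose that the monomials span $T$, and that some nonzero $\omega\in W^{(3)}$ satisfies $\RR(\omega)\cap R_1\ne0$ or $z\in\LL(\omega)$. Then $T$ is a twisted tensor product, and $T$ is Koszul.
\end{prop}

\begin{proof}
Suppose that $0\ne v\in\RR(\omega)\cap R_1$, and put $d_n=\dim T_n$. We prove by induction that $d_n=\binom{n+2}2$ and that \eqref{right} is exact in degree $n$. The case $n=0$ is trivial.

Let $n\ge1$. The monomials of degree less than $n$ are independent, so left multiplication by $v$ is injective on $T_{n-3}$. Hence the first map of \eqref{right} is injective in degree $n$, and the only possible homology in that degree is at $W\tsr T$. If its dimension is $\eta$, then
$$d_n=3d_{n-1}-3d_{n-2}+d_{n-3}+\eta=\binom{n+2}2+\eta.$$
Since the monomials span, $d_n\le\binom{n+2}2$. So $\eta=0$, which completes the induction.

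If $z\in\LL(\omega)$, the same argument applies to \eqref{left}, because right multiplication by $z$ sends distinct monomials to distinct monomials.
\end{proof}

The non-Koszul algebras will be reached by specialization.

\begin{lemma}\label{special}
Let the coefficients of \eqref{tau} be polynomials in a parameter $\lambda$. If $T$ is a twisted tensor product for all $\lambda\ne0$, and the monomials span $T$ for $\lambda=0$, then $T$ is a twisted tensor product for $\lambda=0$.
\end{lemma}

\begin{proof}
The degree-$n$ part of $\la W\ra$ is the column space of a matrix over $\k[\lambda]$. Its rank at $\lambda=0$ is at most its generic rank. So $\dim T_n\ge\binom{n+2}2$ at $\lambda=0$.
\end{proof}

\subsection{The Ore-type case}

\begin{prop}\label{ore}
Let $f=F=0$. Then $T$ is a twisted tensor product if and only if
\begin{equation}\label{der}
(\sigma(x)-x)\,\delta(y)=(\sigma(y)-y)\,\delta(x)\quad\text{in }R.
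\end{equation}
In that case $T$ is an Ore extension $R[z;\sigma,\delta]$, and $T$ is Koszul.
\end{prop}

\begin{proof}
Put $r_1=zx-\sigma(x)z-\delta(x)$ and $r_2=zy-\sigma(y)z-\delta(y)$. In the free algebra,
$$r_1y-r_2x+(\det\sigma)\,r_0z+g=zr_0+\sigma(y)r_1-\sigma(x)r_2,$$
where $g=\sigma(x)\delta(y)-\sigma(y)\delta(x)+\delta(x)y-\delta(y)x$. Thus $g=0$ in $T$. If $R$ embeds in $T$, this is \eqref{der}.

Conversely, \eqref{der} means that $g=r_0v+v'r_0$ for some $v,v'\in R_1$. Then
\begin{equation}\label{omegaO}
\omega=r_1y-r_2x+r_0\big((\det\sigma)z+v\big)=(z-v')r_0+\sigma(y)r_1-\sigma(x)r_2
\end{equation}
lies in $W^{(3)}$, and $y\in\RR(\omega)$. By induction $\zeta_nR_1=0$ for all $n$, so the monomials span and Proposition \ref{criterion} applies. Finally, $zR\subseteq Rz+R$ and the $z^n$ form a left $R$-basis, so $T$ is an Ore extension.
\end{proof}

\subsection{Separating the remaining cases}

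If $\phi\ne0$, we choose the basis of $R_1$ so that $f=1$ and $F=0$, and we assume this in the rest of the section. We remain free to rescale $y$ and to replace $x$ by $x+\lambda y$. The latter change replaces $a$ by $a+\lambda A$ and fixes $A$ and $D$. If $D=0$, it also fixes $E$.

\begin{lemma}\label{step}
Suppose that $\zeta_ny=0$ and $\zeta_nx=t_n\zeta_{n+1}$. Then $\zeta_{n+1}y=0$ and
\begin{align}
(1-at_n)\,\zeta_{n+1}x&=(1+dt_n)\,\zeta_{n+2},\label{recx}\\
t_n(A\zeta_{n+1}x+D\zeta_{n+2})&=0.\label{recy}
\end{align}
\end{lemma}

\begin{proof}
Apply the three relations to $\zeta_n$. The relation $xy=yx$ gives $t_n\zeta_{n+1}y=0$. The relation for $zy$ gives $\zeta_{n+1}y=t_n(A\zeta_{n+1}x+D\zeta_{n+2})$. Whether or not $t_n=0$, both sides must therefore vanish. The relation for $zx$ gives \eqref{recx}.
\end{proof}

\begin{cor}\label{cases}\
\begin{enumerate}
\item The monomials span $T$ if $A\ne0$, or if $f_n(a,d)\ne0$ for all $n$.
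\item If $T$ is a twisted tensor product and $A=0$, then $D=0$.
\item If $T$ is a twisted tensor product, $A\neq0$ and $a=1$, then $d=-1$ and $D(A+D)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), by Lemma \ref{nak} it suffices to show that the hypothesis of Lemma \ref{step} passes from $n$ to $n+1$. If $A\ne0$, use \eqref{recx} when $t_n=0$ and \eqref{recy} when $t_n\ne0$. If no $f_n(a,d)$ vanishes, use \eqref{recx} as in Section 3.

Now let $T$ be a twisted tensor product. Then every $t_n$ is defined, $\zeta_ny=0$ for all $n$, and
$$(1-at_n)t_{n+1}=1+dt_n,\qquad t_n(At_{n+1}+D)=0.$$
From $t_0=0$ we get $t_1=1$, and so $At_2+D=0$. This proves (2).

In (3), the first equation with $n=1$ gives $d=-1$, and it then reads $(1-t_n)(1-t_{n+1})=0$. If $D\ne0$, then $t_2\ne0$, so $t_3=-D/A=t_2$. Hence $t_2=1$, that is, $A+D=0$.
\end{proof}

It is convenient to use the generator $w=z-x$, for which \eqref{tau} becomes
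\begin{equation}\label{wform}
wy=\ell w+q,\qquad w^2=mw+p,
\end{equation}
where
\begin{align*}
\ell&=Dx+Ey, & q&=(A+D)x^2+(B+E-1)yx+Cy^2,\\
m&=-(1+d)x-ey, & p&=-(a+d)x^2-(b+e)yx-cy^2.
\end{align*}
Every choice of $\ell,m\in R_1$ and $p,q\in R_2$ arises in this way. The space $T_2$ has basis $x^2,yx,y^2,xw,yw,wx$.

\subsection{The reducible case}

\begin{prop}\label{reducible}
Let $A=D=0$. Then $T$ is a twisted tensor product if and only if $f_n(a,d)\ne0$ for all $n$ and one of the following holds:
\begin{itemize}
\item[(i)] $E=0$, $a=B(1-d-B)$, $b=C(1-d-2B)-eB$ and $c=-C(C+e)$;
\item[(ii)] $E=1$ and $B=C=0$;
\item[(iii)] $E=d=-1$, $B=2$ and $e=0$.
\end{itemize}
In that case $T$ is Koszul.
\end{prop}

\begin{proof}
Write $q=y\nu$ with $\nu=(B+E-1)x+Cy$. Let $\theta$ be the endomorphism of the free algebra that fixes $x$ and $y$ and sends $w$ to $Ew+\nu$. Take $r_1=w^2-mw-p$ and $r_2=wy-y\theta(w)$. The linear map $\rho(v)=vy-y\theta(v)$ sends $x,y,w$ to $r_0,0,r_2$. For $v,v'\in U$ we have
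\begin{equation}\label{leibniz}
vv'y-y\theta(vv')=v\rho(v')+\rho(v)\theta(v').
\end{equation}
Since $\rho(U)\subseteq W$, the right ideal $yT$ is two-sided, and $T/yT=C(a,d,1)$.

Suppose that $T$ is a twisted tensor product. Then so is $T/yT$, and $f_n(a,d)\ne0$ for all $n$ by Theorem \ref{main2}. Also $y\theta(r_1)=r_1y=0$ in $T$ by \eqref{leibniz}, and we may cancel $y$ on the left. So $\theta(r_1)\in W$.

Conversely, suppose that no $f_n(a,d)$ vanishes and that $\theta(r_1)\in W$. Applying \eqref{leibniz} to the terms of $r_1$ gives
\begin{equation}\label{omegaR}
\begin{aligned}
\omega&=r_1y-r_2\theta(w)-r_0\big((1+d)\theta(w)+(a+d)x\big)\\
&=y\theta(r_1)+(w-m)r_2+\big((a+d)x+(b+e)y\big)r_0.
\end{aligned}
\end{equation}
Thus $\omega\in W^{(3)}$ and $y\in\RR(\omega)$. By Corollary \ref{cases}(1) and Proposition \ref{criterion}, $T$ is a twisted tensor product and is Koszul.

It remains to solve the equation $\theta(r_1)=0$ in $T_2$, given that $f_1(a,d)=1-a\ne0$. If $E=0$, the equation is $p=\nu(\nu-m)$, which is (i). If $E\ne0$, the coefficient of $wx$ forces $\nu=Cy$, that is, $B=1-E$. Then, in $T_2$,
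$$\theta(r_1)=E\big[(E-1)m+C(E+1)y\big]w+(E^2-1)p+C\big[C(E+1)y-m\big]y.$$
The coefficients of $xw$ and $x^2$ give $(E-1)(1+d)=(E^2-1)(a+d)=0$. As $a\neq1$, this forces $E=\pm1$. The equation then reduces to
$$C(E+1)y=(1-E)m,\qquad Cm=0.$$
Its solutions are $E=1$, $C=0$ and $E=-1$, $m=0$. These are (ii) and (iii).
\end{proof}

The passage from a normal element to the condition $\theta(r_1)\in W$ is familiar from the study of central and normal extensions; compare \cite{LSV}.

\subsection{The elliptic case}

Suppose that $T$ is a twisted tensor product with $A\ne0$ and $a=1$. By Corollary \ref{cases}(3), both $m$ and $p$ are divisible by $y$, so
\begin{equation}\label{ys}
w^2=ys\quad\text{for some }s\in T_1.
\end{equation}
In this subsection and the next, $\equiv$ denotes congruence modulo the right ideal $yT$. Congruences may be multiplied on the right by elements of $T$. Since $T/yT$ is a free left $\k[x]$-module, a left factor in $R\setminus yR$ may be cancelled from a congruence.

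\begin{prop}\label{elliptic}
Let $A=1$ and $D=0$. Then $T$ is a twisted tensor product if and only if
\begin{equation}\label{ellpar}
d=E=-1,\qquad e=0,\qquad b=(1-a)(2-B).
\end{equation}
In that case $u=w+(a-1)y$ satisfies $u^2=-hy^2$, and $T$ is Koszul if $h\ne0$.
\end{prop}

\begin{proof}
Let $T$ be a twisted tensor product, and assume first that $a=1$. We have $wy=Eyw+q$ with $q\notin yR$. By \eqref{ys},
$$0\equiv w^3=(wy)s\equiv qs.$$
So $s\equiv0$, and $w^2\in\k y^2$. Next,
$$0\equiv w^2y=E(wy)w+wq\equiv Eqw+wq.$$
Multiplying on the right by $y$ gives $0\equiv Eq(wy)+(wy)q\equiv(E+1)q^2$. So $E=-1$.

For general $a$, replacing $x$ by $x+(1-a)y$ makes $a=1$ and turns $w$ into $u$. Therefore $E=-1$ and $u^2\in\k y^2$. When $E=-1$ we have $wy+yw=q$, and hence
$$u^2=mw-(1+d)x^2+\big[(a-1)(B-2)-b-e\big]yx-hy^2.$$
So the two conditions $E=-1$ and $u^2\in\k y^2$ are together equivalent to \eqref{ellpar}.

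Conversely, assume \eqref{ellpar}. For suitable scalars $\beta$ and $\gamma$, the space $W$ is spanned by $r_0$ and
$$r_1=u^2+hy^2,\qquad r_2=uy+yu-x^2-\beta yx-\gamma y^2.$$
Expanding both sides verifies that
\begin{equation}\label{omegaE}
\omega=r_1u+hr_2y+hr_0x=ur_1+hyr_2-h(x+\beta y)r_0.
\end{equation}
The monomials span by Corollary \ref{cases}(1). If $h\neq0$, then $y\in\RR(\omega)$ and Proposition \ref{criterion} applies. Varying $c$ and using Lemma \ref{special} covers $h=0$.
\end{proof}

\subsection{The exceptional case}

\begin{prop}\label{exceptional}
Let $D\ne0$. Then $T$ is a twisted tensor product if and only if, after a multiple of $y$ is added to $x$, its relations are
\begin{equation}\label{exc}
xy=yx,\qquad uy=\ell u,\qquad u^2=\kappa\ell u
\end{equation}
for some $\kappa\in\k$, where $u=z-x$. In that case $T$ is Koszul if $\kappa\ne0$.
\end{prop}

\begin{proof}
Let $T$ be a twisted tensor product. By Corollary \ref{cases} we have $A\ne0$, we may assume $a=1$, and then $A+D=0$. So $q=y\nu$ with $\nu\in R_1$, and \eqref{ys} holds. The elements $\ell,y$ form a basis of $R_1$. Since $w\ell\in Dz^2+Rz+R$, the elements $1,w,w\ell,z^3,z^4,\dots$ form a left $R$-basis of $T$.

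We have $0\equiv w^3=(wy)s\equiv\ell ws$, so $ws\equiv0$. Writing $s=\mu w+s_1\ell+s_2y$, we get $s_1w\ell+s_2\ell w\equiv0$, and so $s_1=s_2=0$. Thus $w^2=\mu yw$. We claim that
\begin{equation}\label{claim}
\nu=\mu(y-\ell).
\end{equation}

If $\mu\ne0$, then $w\cdot w^2=w^2\cdot w$ gives $(wy)w=yw^2$. This says that $(\mu\ell+\nu-\mu y)yw=0$, which proves \eqref{claim}.

If $\mu=0$, then $w^2=0$. Multiplying $wy=\ell w+q$ by $w$ on the right, on the left, and on both sides gives
$$wyw=qw,\qquad w\ell w=-wq,\qquad wqw=0.$$
Write $\nu=\alpha\ell+\beta y$. Then
$$0=wqw=(\ell w+q)\nu w=\ell(-\alpha\, wq+\beta\, qw)+q\nu w.$$
The coefficient of $w\ell$ in $wq=\ell w\nu+q\nu$ is $\alpha\ell$. So the coefficient of $w\ell$ in the last display is $-\alpha^2\ell^2$, and $\alpha=0$. The display now reads $\beta^2(\ell+y)y^2w=0$, so $\beta=0$. This proves \eqref{claim}.

Replace $x$ by $x+\mu y$, so that $u=w-\mu y$. By \eqref{claim} we have $uy=\ell u$. Also $uw=0$, so $u^2=-\mu uy=-\mu\ell u$. These relations and $xy=yx$ are independent, so they span $W$. This is \eqref{exc} with $\kappa=-\mu$.

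Conversely, fix $\ell\in R_1\setminus\k y$, and let $T$ be generated by $R$ and $u$ subject to \eqref{exc}. The algebra $T$ does not depend on the choice of $x$. For \emph{every} $x\in R_1\setminus\k y$, the element $z=u+x$ gives a presentation \eqref{wform} with $q=0$ and $A=-D\ne0$. The corresponding monomials span $T$ by Corollary \ref{cases}(1).

Both $(u-\kappa\ell)u$ and $u(u-\kappa y)$ lie in $W$, so
\begin{equation}\label{omegaX}
\omega=(u-\kappa\ell)\,u\,(u-\kappa y)\in W^{(3)}.
\end{equation}
If $\kappa\ne0$, choose $x=-\kappa\ell$. Then $z\in\LL(\omega)$, and Proposition \ref{criterion} shows that $T$ is Koszul with $H_T=(1-t)^{-3}$. The monomials therefore form a basis for every choice of $x$. Lemma \ref{special} covers $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
If $\phi=0$, take $y$ to be an eigenvector of $\sigma$, so that $D=0$. Rescale $y$ to get $e\in\{0,1\}$, and then rescale $z$ to get $A\in\{0,1\}$.

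If $\phi\ne0$, take $f=1$ and $F=0$. By Corollary \ref{cases}(2) there are three possibilities.
\begin{itemize}
\item If $A=D=0$, rescale $y$ to get $e\in\{0,1\}$.
\item If $A\ne0=D$, rescale $y$ to get $A=1$ and apply Proposition \ref{elliptic}.
\item If $D\ne0$, rescale $y$ to get $D=1$ and apply Proposition \ref{exceptional}.
\end{itemize}
The types are mutually exclusive. Indeed, when $\phi\ne0$ the line $\k y=\ker\phi$ is intrinsic, and the vanishing of $A$ and of $D$ does not depend on the remaining choices.
\end{proof}

\section{The Koszul property}

Section 4 has already established the Koszul property wherever it holds. What remains is one obstruction.

\begin{lemma}\label{square}
Let $T$ be a quadratic algebra with $H_T=(1-t)^{-3}$. If $u^2=0$ for some nonzero $u\in T_1$, then $T$ is not Koszul and has infinite global dimension.
\end{lemma}

\begin{proof}
We have $0\ne u^n\in W^{(n)}$ for all $n$. By (K1) the global dimension is infinite. If $T$ were Koszul, then (K2) would give $W^{(4)}=0$.
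\end{proof}

\begin{proof}[Proof of Theorem \ref{mainK}]
By Propositions \ref{ore}, \ref{reducible}, \ref{elliptic} and \ref{exceptional}, $T$ is Koszul unless it is of elliptic type with $h=0$ or of exceptional type with $\kappa=0$. In those two cases $u^2=0$. Lemma \ref{square} now gives all the assertions.
\end{proof}

\section{Artin-Schelter regularity}

Following \cite{AS}, an algebra $T$ is \emph{AS-regular} if it has finite global dimension $n$ and finite Gelfand-Kirillov dimension, and if $\Ext^i_T(\k,T)$ is zero for $i\ne n$ and one-dimensional for $i=n$. The next lemma is a three-dimensional form of a well-known criterion \cite{Smith}. We include its proof.

\begin{lemma}\label{gor}
Let $T$ be Koszul with $H_T=(1-t)^{-3}$, and let $0\ne\omega\in W^{(3)}$. If $T$ is AS-regular, then $\LL(\omega)=U$. If $\LL(\omega)=\RR(\omega)=U$, then $T$ is AS-regular.
\end{lemma}

\begin{proof}
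By (K2), $W^{(3)}=\k\omega$ and $W^{(4)}=0$, and both \eqref{right} and \eqref{left} are exact. So $T$ has global dimension $3$, and its Gelfand-Kirillov dimension is $3$ as well. From \eqref{left} we get $\Ext^3_T(\k,T)\cong T/\LL(\omega)T$, which is one-dimensional only if $\LL(\omega)=U$.

If $\{u_i\}$ and $\{v_j\}$ are both bases of $U$, write $\omega=\sum u_iN_{ij}v_j$ with $N_{ij}\in U$. Then $r_i=\sum_jN_{ij}v_j$ and $r_j=\sum_iu_iN_{ij}$. In these bases, the maps between free modules in \eqref{left} are right multiplication by the row $(u_i)$, the matrix $(N_{ij})$ and the column $(v_j)$. Those in \eqref{right} are left multiplication by the same three matrices in reverse order. Hence $\Hom_T(-,T)$ carries one resolution to the other, up to a shift, and $T$ is AS-regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainAS}]
The non-Koszul algebras, which have $h=0$ or $\kappa=0$, are not AS-regular by Lemma \ref{square}. For the others we apply Lemma \ref{gor}.

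In Ore type, \eqref{omegaO} shows that each of $\LL(\omega)$ and $\RR(\omega)$ equals $U$ exactly when $\det\sigma\ne0$.

In reducible type, comparing coefficients of $w^2$ gives $\theta(r_1)\in E^2r_1+\k r_0+\k r_2$. By \eqref{omegaR}, there are scalars $\alpha,\beta$ with
\begin{align*}
\RR(\omega)&=\Span\{y,\ Ew+\nu,\ (a+d)x\},\\
\LL(\omega)&=\Span\{E^2y,\ w-m+\alpha y,\ (a+d)x+\beta y\}.
\end{align*}
Each equals $U$ exactly when $E(a+d)\ne0$.

In elliptic type with $h\ne0$, both spaces equal $U$ by \eqref{omegaE}. In exceptional type, $\LL(\omega)$ is a line by \eqref{omegaX}.
\end{proof}

\end{document}
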